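\documentclass[reqno]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\Hilb}{Hilb}

\title[The product conjecture for generalized Haiman ideals]{A counterexample to the product conjecture for generalized Haiman ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A generalized Haiman ideal consists of the polynomials in $n$ points of the plane which vanish to order $e_j$ wherever the $j$-th point meets an earlier one, with $e_2\geq\cdots\geq e_n\geq0$. Turner conjectured that every such ideal is a product of ideals generated by alternating polynomials. This is a theorem of Haiman for equal exponents, and of Turner for $n=3$. We show that the conjecture is false for all $n\geq 23$: if the differences of the exponents are large, then the ideal contains polynomials of smaller degree than any nonzero element of the proposed product. Hence the formula also fails up to integral closure, although this weaker form is true for two factors. The proof rests on an explicit computation of leading monomials, which shows that quotients of alternants of least degree determine $23$ generic points up to translation, dilation and finitely many choices.
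\end{abstract}

\maketitle

\section{Introduction}

Let $R=\mathbb C[x_1,y_1,\ldots,x_n,y_n]$ be the coordinate ring of $n$ labelled points in the plane, graded by total degree. For $i<j$ and $2\leq m\leq n$ put
$$ P_{ij}:=(x_i-x_j,\,y_i-y_j),\qquad J_m:=\bigcap_{1\leq i<j\leq m}P_{ij}. $$
The following result is part of Haiman's work on the $n!$ conjecture; see \cite[Corollary 3.8.3]{H}.

\begin{theorem}[Haiman]\label{haiman}
The ideal $J_m$ is generated by the polynomials in the first $m$ points which are alternating under permutations of these points. Moreover,
$$ J_m^k=\bigcap_{1\leq i<j\leq m}P_{ij}^k\quad\text{for all } k\in\mathbb Z_+=\{0,1,2,\ldots\}. $$
\end{theorem}

For $a=(a_2,\ldots,a_n)\in\mathbb Z_+^{n-1}$ we consider the two ideals
\begin{equation}\label{def-J}
J(a):=\bigcap_{1\leq i<j\leq n}P_{ij}^{\,a_j+a_{j+1}+\cdots+a_n},\qquad
\Pi(a):=J_2^{a_2}J_3^{a_3}\cdots J_n^{a_n}.
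\end{equation}
The $J(a)$ are the generalized Haiman ideals of Turner \cite{T}. He labels the points in the opposite order, and his parameters are $d_{n+1-j}=a_j+\cdots+a_n$. For equal exponents, these ideals describe the $y$-ified Khovanov--Rozansky homology of powers of the full twist \cite{GH} and the equivariant Borel--Moore homology of equivalued unramified affine Springer fibers for $GL_n$ \cite{K}. It is shown in \cite{T} that the second description extends to all $J(a)$, provided that the corresponding affine Springer fiber is equivariantly formal.

It is immediate from \eqref{def-J} that
\begin{equation}\label{inclusions}
J(a)J(b)\subseteq J(a+b)\quad\text{and}\quad \Pi(a)\subseteq J(a).
\end{equation}
The following extension of Theorem \ref{haiman} is proposed in \cite[Section 1.2]{T}. It would give explicit generators for every generalized Haiman ideal.

\begin{conjecture}[Turner]\label{conj}
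$J(a)=\Pi(a)$ for all $n$ and all $a\in\mathbb Z_+^{n-1}$. Equivalently, $J(a)J(b)=J(a+b)$ for all $a,b$.
\end{conjecture}

By Theorem \ref{haiman}, the first identity holds if $a$ has only one nonzero entry. The case $n=3$ is proved in \cite{T} by means of an explicit basis. The same paper also conjectures that $J(a)$ is free over $\mathbb C[y_1,\ldots,y_n]$; that is a separate assertion, which we do not discuss.

Our main result is Theorem \ref{main} in Section \ref{small}, which disproves Conjecture \ref{conj} for every $n\geq23$. It shows that for all $a$ with sufficiently large entries, $J(a)$ begins in a lower degree than $\Pi(a)$, and that the gap grows linearly along rays. In particular, $J(a)$ is not even integral over $\Pi(a)$. The idea is that products of alternants of least degree are so numerous that some nonzero linear combination of them vanishes on a prescribed hyperplane. Division by the equation of this hyperplane lowers the degree and preserves the order of vanishing along each diagonal. In Section \ref{two} we show that this cannot happen if $a$ has just two nonzero entries. In Section \ref{limit} we let all points tend to the origin and identify the geometric reason for the counterexample, an exceptional divisor on the main component of the flag Hilbert scheme.

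\section{Basic facts on alternants}

Let $S\subseteq\{1,\ldots,n\}$ and $D\subset\mathbb Z_+^2$ be sets with $m$ elements each. The associated alternant is
$$ \Delta_D(S):=\det\bigl(x_p^{\,j}y_p^{\,l}\bigr)_{p\in S,\ (j,l)\in D}, $$
where the choice of sign will play no role. The $m!$ terms of this determinant are distinct monomials up to sign, so $\Delta_D(S)\neq0$. For $S=\{1,\ldots,m\}$, the $\Delta_D(S)$ span the alternating polynomials in the first $m$ points and therefore generate $J_m$.

Put $T_d:=d(d+1)/2$ and write
\begin{equation}\label{mdr}
m=T_d+r\quad\text{with } 0\leq r\leq d.
\end{equation}
The degree of $\Delta_D(S)$ is smallest if $D$ consists of all $T_d$ exponents of degree less than $d$ together with $r$ exponents of degree $d$. These sets are
$$ D(\epsilon):=\{(j,l):\ 0\leq j\leq d,\ \ 0\leq l<d-j+\epsilon_j\}, $$
where $\epsilon=(\epsilon_0,\ldots,\epsilon_d)\in\{0,1\}^{d+1}$ has exactly $r$ entries equal to $1$. We call $\Delta_\epsilon(S):=\Delta_{D(\epsilon)}(S)$ a \emph{minimal alternant} and denote its degree by $\delta(m)$. The function $\delta$ is increasing, and
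\begin{equation}\label{delta23}
\delta(23)=\sum_{k=0}^5k(k+1)+2\cdot6=82.
\end{equation}
Translations of the plane act unipotently on the span of the monomials with exponents in $D(\epsilon)$. Hence minimal alternants are invariant under simultaneous translation of all points.

For a nonzero homogeneous ideal $I\subseteq R$, let $\alpha(I)$ be the least degree of a nonzero element of $I$. Theorem \ref{haiman} gives
\begin{equation}\label{alpha-product}
\alpha(\Pi(a))=\sum_{m=2}^n a_m\,\delta(m).
\end{equation}
We write $\overline I$ for the integral closure of $I$. Recall that the positive powers of an ideal generated by linear forms are primary and integrally closed. Applied to the $P_{ij}$ and to the homogeneous maximal ideal of $R$, this yields
\begin{equation}\label{closure}
\overline{\Pi(a)}\subseteq J(a)\quad\text{and}\quad \alpha\bigl(\overline{\Pi(a)}\bigr)=\alpha(\Pi(a)).
\end{equation}

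\section{Products with two factors}\label{two}

Let $\Hilb^m$ be the Hilbert scheme of $m$ points in $\mathbb C^2$. We need two known facts. By \cite[Proposition 3.4.2]{H}, the blow-up of $(\mathbb C^2)^m$ along $J_m$ is the isospectral Hilbert scheme, which is the closure of the graph of the natural rational map $(\mathbb C^2)^m\dashrightarrow\Hilb^m$. By \cite{B}, the subschemes of length $b\geq1$ supported at a given point form an irreducible variety of dimension $b-1$.

\begin{proposition}\label{two-factors}
Let $2\leq m<n$, and suppose that the nonzero entries of $a$ are $a_m$ and $a_n$. Then $J(a)=\overline{\Pi(a)}$.
\end{proposition}

\begin{proof}
Let $Y\subset(\mathbb C^2)^n\times\Hilb^m\times\Hilb^n$ be the closure of the graph of the map which assigns to $n$ distinct points the set of the first $m$ of them and the set of all of them. Then $\Pi(a)$ generates an invertible sheaf $\mathcal L$ on the normalization $\widetilde Y$ of $Y$, and $\overline{\Pi(a)}=H^0(\widetilde Y,\mathcal L)$; see \cite[Section 9.6.A]{L}.

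Stratify $(\mathbb C^2)^n$ by the partition of the labels into clusters of coinciding points. Consider a cluster with $b$ labels, of which $b'$ are at most $m$. It contributes $2b-2$ to the codimension of the stratum. Its contribution to the dimension of a fiber of $Y$ is at most the dimension $c(b',b)$ of the variety of pairs $Z'\subseteq Z$ of subschemes of lengths $b'$ and $b$ supported at a given point. Clearly $c(b',1)=0$ and $c(b',2)=1$. We claim that
$$ c(b',b)\leq 2b-4\quad\text{for } b\geq3. $$
If $b'\leq1$ or $b'=b$, then $c(b',b)=b-1$. If $2\leq b'\leq b-2$, then $c(b',b)\leq(b'-1)+(b-1)$. If $b'=b-1$, then the pairs form a closed subset of an irreducible variety of dimension $2b-3$. This subset is proper, since a curvilinear $Z$ has only one subscheme of length $b-1$. The claim follows in each case.

Let $U\subset(\mathbb C^2)^n$ be the open set on which at most one pair of points coincides. By the above, the complement of the preimage $\widetilde U$ of $U$ has codimension at least two in $\widetilde Y$. On $U$, the ideals $J(a)$ and $\Pi(a)$ agree. Thus each $f\in J(a)$ is a section of $\mathcal L$ over $\widetilde U$, and this section extends to $\widetilde Y$ by normality. Together with \eqref{closure}, this proves the assertion.
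\end{proof}

\section{Polynomials of small degree}\label{small}

For products with many factors the situation is different.

\begin{theorem}\label{main}
Let $n\geq23$ and $N_0:=10^{150}$. If $k\in\mathbb Z_+$ and $a\in\mathbb Z_+^{n-1}$ satisfy $a_m\geq kN_0$ for $2\leq m\leq23$, then
\begin{equation}\label{gap}
\alpha(J(a))\leq\alpha(\Pi(a))-k.
\end{equation}
In particular, for $k\geq1$ the ideal $J(a)$ strictly contains $\overline{\Pi(a)}$, and Conjecture \ref{conj} is false for every $n\geq23$.
\end{theorem}

For the proof we have to find many algebraically independent quotients of minimal alternants. We use the standard device of detecting independence by leading monomials. Let $\succ$ be any total order on the labels. We equip $R$ with the lexicographic order in which
$$ x_n>x_{n-1}>\cdots>x_1>y_p\ \text{ for all } p,\qquad y_p>y_q\iff p\succ q. $$
For two labels $p,q$, let $p\vee q$ be the larger one with respect to $\succ$. All other comparisons of labels refer to the usual order of the integers. The leading monomial of a quotient of polynomials is defined as the quotient of the leading monomials.

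With $d,r$ as in \eqref{mdr}, we call a pair $(m,h)$ \emph{admissible} if $r\geq1$ and $1\leq h\leq d+1-r$. For $m\leq23$, the possible values of $m$ and the largest admissible $h$ are
$$ \setlength{\arraycolsep}{3.5pt}
\begin{array}{c|c|cc|ccc|cccc|ccccc|cc}
m&2&4&5&7&8&9&11&12&13&14&16&17&18&19&20&22&23\\ \hline
h&1&2&1&3&2&1&4&3&2&1&5&4&3&2&1&6&5
\end{array} $$
Given an admissible pair, let $\epsilon$ have its entries $1$ at the $r-1$ positions $0,\ldots,r-2$ and at position $d-h$. Let $\epsilon'$ arise from $\epsilon$ by moving the last of these entries to position $d-h+1$. For a set $S$ of $m$ labels we put
\begin{equation}\label{def-f}
f_h(S):=\Delta_{\epsilon'}(S)/\Delta_\epsilon(S).
\end{equation}

\begin{lemma}\label{leading}
Let $(m,h)$ be admissible and $|S|=m$. Let $p$ be the element of $S$ which has exactly $T_{h-1}$ larger elements in $S$. Denote by $A$ the set of the $h$ elements of $S$ immediately below $p$, and by $B$ the set of the $h-1$ elements of $S$ immediately above $p$. Then the leading monomial of $f_h(S)$ is
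\begin{equation}\label{lead-f}
x_p\cdot\prod_{q\in B}y_{p\vee q}\cdot\prod_{q\in A}y_{p\vee q}^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Cut $S$, in increasing order, into consecutive blocks $C_0,\ldots,C_d$ with $|C_j|=d-j+\epsilon_j$. The largest monomial in the $x$-variables which occurs in $\Delta_\epsilon(S)$ gives the exponent $j$ to all labels in $C_j$. Up to sign, its coefficient is the product of the Vandermonde determinants in the $y$-variables of the blocks. So the leading monomial of $\Delta_\epsilon(S)$ is
\begin{equation}\label{lead-Delta}
\prod_{j=0}^d\Bigl(\,\prod_{q\in C_j}x_q^{\,j}\prod_{q,q'\in C_j,\ q<q'}y_{q\vee q'}\Bigr),
\end{equation}
and the same holds for $\epsilon'$ with the corresponding blocks.

Now take $j=d-h$. For $\epsilon$, the block $C_j$ has $h+1$ elements, and the later blocks have $h-1,h-2,\ldots,0$ elements. Thus $C_j=A\cup\{p\}$ and $C_{j+1}=B$. For $\epsilon'$, these two blocks become $A$ and $\{p\}\cup B$, and all others are unchanged. The quotient of the two monomials \eqref{lead-Delta} is therefore \eqref{lead-f}.
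\end{proof}

The next lemma is the heart of the argument. Its number $43=2\cdot23-3$ is the largest possible, as the functions \eqref{def-f} are invariant under translations and dilations.

\begin{lemma}\label{independent}
Among the functions $f_h(\{1,\ldots,m\})$ with $(m,h)$ admissible and $m\leq23$, there are $43$ which are algebraically independent over $\mathbb C$.
\end{lemma}

\begin{proof}
We may assume that $n=23$. After relabelling the points, we may replace the sets $\{1,\ldots,m\}$ by any chain $S_2\subset S_3\subset\cdots\subset S_{23}$ with $|S_m|=m$. We choose $S_2=\{1,2\}$ and
$$ S_m=\begin{cases}\{1,\ldots,m-1\}\cup\{8\}&\text{for } 3\leq m\leq 8,\\
\{1,\ldots,m-1\}\cup\{23\}&\text{for } 9\leq m\leq23.\end{cases} $$
The order $\succ$ is given by the following list, read from largest to smallest:
$$ 1,\,3,\,4,\,5,\,6,\,\mathbf{2},\,7,\,8,\,9,\,10,\,\mathbf{14},\,11,\,12,\,13,\,15,\,16,\,\mathbf{20},\,17,\,18,\,19,\,21,\,22,\,23. $$
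Thus $p\vee q=\min(p,q)$ unless one of the labels $2,14,20$ is involved.

Suppose that the leading monomials of some rational functions have linearly independent exponent vectors. Then distinct monomials in these functions have distinct leading monomials, so the functions are algebraically independent. It is therefore enough to show that the exponent vectors of the monomials \eqref{lead-f} for the $f_h(S_m)$ span a subspace of $\mathbb R^{46}$ of dimension at least $43$. The orthogonal complement of this subspace consists of the solutions $(u,v)\in\mathbb R^{23}\times\mathbb R^{23}$ of the equations
$$ E(m,h):\qquad u_p=\sum_{q\in A}v_{p\vee q}-\sum_{q\in B}v_{p\vee q}, $$
with $p,A,B$ as in Lemma \ref{leading} for $S=S_m$. We prove that a solution with
\begin{equation}\label{normalize}
u_1=u_{23}=v_{23}=0
\end{equation}
is zero. This shows that the complement has dimension at most three.

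For $h=1$ we have $p=\max S_m$, $A=\{m-1\}$ and $B=\emptyset$. The equations $E(m,1)$ with $m=4,5,7,8$ read
\begin{equation}\label{first}
u_8=v_3=v_4=v_6=v_7.
\end{equation}
Those with $m\geq9$ read $u_{23}=v_{m-1}$, so that by \eqref{normalize},
\begin{equation}\label{second}
v_q=0\quad\text{for } q\in\{8,10,11,12,13,15,16,17,18,19,21,22,23\}.
\end{equation}

For $h\geq2$ we have $p=m-T_{h-1}$ and $A=\{p-h,\ldots,p-1\}$. Moreover, $B=\{\max S_m\}$ if $h=2$, and $B=\{p+1,\ldots,p+h-1\}$ if $h\geq3$. In view of \eqref{second}, the equations $E(11,2)$ and $E(16,4)$ become
$$ u_{10}=v_9\quad\text{and}\quad u_{10}=v_6+v_7+v_9. $$
Hence all five numbers in \eqref{first} vanish. Next, $E(11,3)$ reads $u_8=v_5+v_6+v_7-2v_8$ and gives $v_5=0$.

The remaining coordinates of $v$ are $v_1,v_2,v_9,v_{14},v_{20}$. Each row of the following table compares two equations with the same $p$. Terms which are already known to vanish, also by the preceding rows, are omitted.
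$$ \renewcommand{\arraystretch}{1.2}
\begin{array}{ll|ll|l}
\multicolumn{2}{c|}{\text{first equation}}&\multicolumn{2}{c|}{\text{second equation}}&\text{conclusion}\\ \hline
E(7,2):&u_6=0&E(16,5):&u_6=v_1&v_1=0\\
E(8,2):&u_7=0&E(22,6):&u_7=v_2&v_2=0\\
E(12,2):&u_{11}=v_9&E(17,4):&u_{11}=v_9-v_{14}&v_{14}=0\\
E(13,2):&u_{12}=0&E(22,5):&u_{12}=v_9&v_9=0\\
E(18,2):&u_{17}=0&E(23,4):&u_{17}=-v_{20}&v_{20}=0
\end{array} $$
Here we have used that $6\vee2=6$, $\,7\vee2=2$, $\,11\vee14=14$ and $17\vee20=20$. We conclude that $v=0$.

Consequently $u_p=0$ whenever $u_p$ is the left side of one of the equations. The label $p=2$ occurs in $E(2,1)$, and $p=5$ occurs in $E(11,4)$. The equations $E(p+1,2)$ cover
$$ p=3,\,6,\,7,\,10,\,11,\,12,\,15,\,16,\,17,\,18,\,21,\,22, $$
and the equations $E(p+3,3)$ cover $p=4,8,9,13,14,19,20$. These are all labels from $2$ to $22$. With \eqref{normalize} we obtain $u=0$.
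\end{proof}

The rest is a dimension count of the kind which is commonly used to bound the degree of an algebraic relation.

\begin{proof}[Proof of Theorem \ref{main}]
Let $G_s/H_s$, $1\leq s\leq43$, be the independent functions from Lemma \ref{independent}. Here $G_s$ and $H_s$ are minimal alternants in the first $m_s\leq23$ points, so they belong to $J_{m_s}$. Let $c_m$ be the number of $s$ with $m_s=m$. The table of admissible pairs shows that $c_m\leq6$. Put
$$ M:=\sum_{s=1}^{43}\delta(m_s),\qquad N:=M^{42},\qquad a^0:=N\cdot(c_2,\ldots,c_n). $$
By \eqref{delta23} we have $M\leq43\cdot82=3526$. Thus $a^0_m\leq6\cdot3526^{42}<N_0$ for $m\leq23$, while $a_m^0=0$ for $m>23$.

Consider the products
$$ \prod_{s=1}^{43}G_s^{\,i_s}H_s^{\,N-i_s}\qquad(0\leq i_1,\ldots,i_{43}\leq N). $$
They are linearly independent, because after division by $\prod_sH_s^N$ they become distinct monomials in the $G_s/H_s$. They therefore span a space $V$ of dimension $(N+1)^{43}$. This space is contained in $\Pi(a^0)$, and it consists of forms of degree $NM$, which equals $\alpha(\Pi(a^0))$ by \eqref{alpha-product}.

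By translation invariance, $V$ lies in the polynomial ring $R_0$ generated by the $44$ linear forms $x_i-x_1$ and $y_i-y_1$ with $2\leq i\leq23$. Let
$$ \ell:=x_1+x_2-2x_3\in R_0. $$
Then $R_0/\ell R_0$ is a polynomial ring in $43$ variables. Its homogeneous component of degree $NM$ has dimension at most
$$ (NM+1)^{42}\leq(N+1)^{42}M^{42}<(N+1)^{43}=\dim V. $$
Hence $V$ contains a nonzero element of the form $\ell F$, where $F$ is homogeneous of degree $\alpha(\Pi(a^0))-1$.

We have $\ell F\in J(a^0)$ by \eqref{inclusions}. The linear forms in $P_{ij}$ involve only two points, so $\ell$ belongs to none of the $P_{ij}$. As the positive powers of $P_{ij}$ are $P_{ij}$-primary, it follows that $F\in J(a^0)$.

Now let $a$ and $k$ be as in the theorem, so that $a-ka^0\in\mathbb Z_+^{n-1}$. For each $m$ choose a minimal alternant $\Delta_m$ in the first $m$ points. By \eqref{inclusions}, the nonzero polynomial
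$$ F^k\prod_{m=2}^n\Delta_m^{\,a_m-ka_m^0} $$
belongs to $J(a)$. By \eqref{alpha-product}, its degree is $\alpha(\Pi(a))-k$. This proves \eqref{gap}, and the last statement follows from \eqref{closure}.
\end{proof}

\begin{remark}
We have made no attempt to optimize $N_0$, and we do not claim that $23$ is the least number of points for which Conjecture \ref{conj} fails. Our argument does not decide the cases $4\leq n\leq22$.
\end{remark}

Theorem \ref{main} also shows that the conjecture fails asymptotically along every rational ray in the interior of the parameter cone.

\begin{corollary}
Let $n\geq23$, and suppose that $a_m\geq1$ for $2\leq m\leq23$. Then
$$ \lim_{j\to\infty}\frac{\alpha(J(ja))}{\alpha(\Pi(ja))}<1. $$
\end{corollary}

\begin{proof}
The numerator is subadditive in $j$ by \eqref{inclusions}, and the denominator equals $j\,\alpha(\Pi(a))$. So the limit exists. Now apply \eqref{gap} to $ja$ with $k=\lfloor j/N_0\rfloor$.
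\end{proof}

\section{The limit of colliding points}\label{limit}

Let $\mathcal F_n\subset\Hilb^1\times\cdots\times\Hilb^n$ be the main component of the flag Hilbert scheme. By definition, it is the closure of the set of chains
$$ \{p_1\}\subset\{p_1,p_2\}\subset\cdots\subset\{p_1,\ldots,p_n\} $$
formed from distinct points $p_i\in\mathbb C^2$, and it has dimension $2n$. Large families of homogeneous ideals lying between two consecutive powers of the maximal ideal go back to Iarrobino \cite{I}. Dimension counts for chains of punctual subschemes were used by Ryan and Taylor \cite{RT} to show that nested Hilbert schemes of a surface can be reducible. Such a count does not tell how much of the family lies in the main component. Lemma \ref{independent} provides information of this kind, and shows that the codimension estimate in the proof of Proposition \ref{two-factors} has no analogue for long chains.

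\begin{theorem}
The chains which are supported at a single point form a subset of codimension one in $\mathcal F_{23}$.
\end{theorem}

\begin{proof}
Consider the configurations $(p_1,\ldots,p_{23})$ for which no minimal alternant in the first $m$ points vanishes, for any $m$. Fix $m=T_d+r$ as in \eqref{mdr}, and let $I_m\subset\mathbb C[x,y]$ be the ideal of $\{p_1,\ldots,p_m\}$. The evaluation map $\mathbb C[x,y]\to\mathbb C^m$ is injective on the polynomials of degree less than $d$, with image $W$ say, and it is surjective on those of degree at most $d$. It therefore induces a surjection
$$ \pi_m:\mathbb C[x,y]_d\longrightarrow\mathbb C^m/W\cong\mathbb C^r $$
from the space of forms of degree $d$.

As $t\to0$, the ideal of $\{tp_1,\ldots,tp_m\}$ tends in $\Hilb^m$ to the ideal spanned by the top-degree forms of the elements of $I_m$. By the above, this ideal is
$$ \ker\pi_m+(x,y)^{d+1}. $$
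Up to signs and a common factor, the maximal minors of $\pi_m$ in the monomial basis are the minimal alternants $\Delta_\epsilon(\{1,\ldots,m\})$. Their quotients are thus rational functions of $\ker\pi_m$.

It follows that all functions in Lemma \ref{independent} factor through the rational map which sends a configuration to its limit chain in $\mathcal F_{23}$. The image of this map has dimension at least $43$ and consists of chains supported at the origin. Its translates form a set of dimension at least $45$. Since the chains supported at a single point form a proper closed subset of the irreducible variety $\mathcal F_{23}$ of dimension $46$, the assertion follows.
\end{proof}

\end{document}
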